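\documentclass[a4paper,12pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\dz}{{\mathbb Z}}
\newcommand{\dpp}{{\mathbb P}}
\newcommand{\gr}{\mathop{\rm gr}\nolimits}
\newcommand{\clo}{\mathop{\rm cl}\nolimits}
\newcommand{\Spec}{\mathop{\rm Spec}\nolimits}
\newcommand{\Proj}{\mathop{\rm Proj}\nolimits}
\newcommand{\lto}{\longrightarrow}
\newcommand{\Proof}{{\noindent \bf Proof}}
\newcommand{\stopproof}{\begin{flushright}$\square$\end{flushright}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}

\title{Ribbons and Schur pairs via leading coefficients}
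\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kurke, Osipov and Zheglov
that Schur pairs in $k((u))((t))$ classify formal punctured ribbons
with a torsion free sheaf and formal trivializations at a point. The
ribbon and the sheaf are written down as subsheaves of constant
sheaves, and their properties are checked on leading coefficients.
\end{abstract}

\section{Introduction}

Our goal is a simpler proof of the correspondence between ribbons and
Schur pairs, which is the main theorem of \cite{KOZ}.

In dimension one, the Krichever correspondence takes a pointed
projective curve and a torsion free sheaf on it, both formally
trivialized at the point, and expands their sections outside the
point in Laurent series. This gives a bijection onto pairs consisting
of a Fredholm subalgebra of $k((u))$ and a Fredholm module over it.
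See \cite{Mu}, and \cite{Q}, \cite{BaL} for versions over a base.

Parshin \cite{Pa} and Osipov \cite{Os} extended the map to higher
dimensions. For surfaces its values are pairs of subspaces
$A\subset k((u))((t))$, $W\subset k((u))((t))^r$, but not every pair
with the expected properties occurs. Kurke, Osipov and Zheglov
\cite[theorem~1]{KOZ} obtained a bijection by replacing the surface
with a ribbon, which is a curve $C$ with a filtered sheaf of algebras
$\ca$. Their proof repeats the one-dimensional construction at every
infinitesimal level. It shows that the thickenings
$X_i=(C,\ca_0/\ca_{i+1})$ are schemes, constructs compatible Cartier
divisors on them, and proves that these divisors are ample. It then
recovers each $X_i$ and each truncation of the sheaves by a $\Proj$
construction and passes to the limit. We know of no other proof; the
later papers \cite{KOZ2}, \cite{KZ} quote this one.

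We use no thickenings, divisors, ampleness or graded rings. The only
scheme to be constructed is the reduced curve $C$. The sheaf $\cn$
attached to $W$ is then given by the formula
$$
\cn(U)=\bigcap_{x\in U}W^x ,
$$
and $\ca$ by the same formula for $A$. Here $W^x$ is the $t$-adic
closure of the localization of $W$ at $x$ when $x$ is not the marked
point $P$, and $W^P=W^\eta\cap k[[u]]((t))^r$, where $\eta$ is the
generic point. On leading coefficients in $t$ this is the usual
description of a torsion free sheaf on a curve by its stalks. One
lemma on successive approximation (lemma~\ref{lead}) lifts that
description, and gives both the existence and the uniqueness of the
ribbon.

The ingredients have familiar sources. Completed localization is the
commutative case of algebraic microlocalization (see \cite{E}).
Extension across $P$ by intersection with a formal lattice is the idea
of formal gluing \cite{BL}. Intersections of $W$ with
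$k[[u]]((t))^r$ go back to \cite{Pa}, and the case $U=C$ of our
formula appears in the proof of \cite[theorem~2]{KOZ2} as a
consequence of the correspondence. Lemmas~\ref{sections}
and~\ref{local} below contain the parts of
\cite[propositions 3, 7, 10, 11]{KOZ} that we need, with direct proofs.

No result of these papers is assumed. Apart from basic commutative
algebra and sheaf theory, we use the following standard facts (see
\cite{Ha}). Coherent sheaves have no $H^1$ on an affine scheme, and
have finite-dimensional cohomology on a projective one. A scheme
finite over $\dpp^1$ is projective. An integral projective curve minus
a closed point is affine.

In section~\ref{defs} we give the definitions and prove the lemma on
leading coefficients.

In section~\ref{curves} we prove the one-dimensional correspondence.

In section~\ref{expansions} we expand sections of a sheaf on a ribbon
in iterated Laurent series.

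In section~\ref{main} we state and prove the theorem.

\section{Schur pairs and ribbons}
\label{defs}

\subsection{Subspaces of a two-dimensional local field}

\begin{notation}
We fix an arbitrary field $k$ and an integer $r\ge1$, and put
$$
F=k((u)),\qquad F_+=k[[u]],\qquad K=F((t)),\qquad K_+=F_+((t)).
$$
Filtrations are descending and indexed by $\dz$, and
$\gr_iV=V_i/V_{i+1}$. A $k$-subspace $V\subset K^r$ is filtered by
$V_i=V\cap t^iF[[t]]^r$. The coefficient of $t^i$ identifies $\gr_iV$
with a subspace of $F^r$. We write
$\clo(V)=\bigcap_j\,(V+t^jF[[t]]^r)$ for the $t$-adic closure. Thus $V$
is \emph{closed}, $V=\clo(V)$, exactly when all $V_i$ are complete.
The constant term of $a\in F[[t]]$ is denoted by $\bar a$.
\end{notation}

\begin{lemma}\label{lead}
Let $V\subset K^r$ be a $k$-subspace.
\begin{enumerate}
\item\label{l1} We have $\gr_i\clo(V)=\gr_iV$. If $V\subset V'\subset K^r$
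and $\gr_iV=\gr_iV'$ for all $i$, then $V'\subset\clo(V)$.
\item\label{l2} If $S$ is a multiplicative set of units of $F[[t]]$ and
$SV\subset V$, then $\gr_i(S^{-1}V)=\bar S^{-1}\gr_iV$.
\item\label{l3} If $V$ is closed and $\gr_jV+F_+^r=F^r$ for all $j$, then
$\gr_i(V\cap K_+^r)=(\gr_iV)\cap F_+^r$.
\end{enumerate}
\end{lemma}

\Proof. An element of $\clo(V)_i$ agrees modulo $t^{i+1}$ with an element
of $V_i$. If $V$ and $V'$ have the same graded pieces, then
$V'_i\subset V+V'_{i+1}\subset V+V'_{i+2}\subset\ldots$. This proves
statement~\ref{l1}. Statement~\ref{l2} holds because multiplication by
$s\in S$ preserves the order in $t$ and multiplies the leading
coefficient by $\bar s$.

In statement~\ref{l3} the inclusion $\subset$ is clear. Let $v\in V_i$
have its coefficient of $t^i$ in $F_+^r$. For $j=i+1,i+2,\ldots$ in
turn, subtract an element of $V_j$ so as to bring the coefficient of
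$t^j$ into $F_+^r$. The limit lies in $V\cap K_+^r$ and has the same
coefficient of $t^i$ as $v$.
\stopproof

\begin{defin}\label{schur}
A $k$-subspace $M\subset F^r$ is \emph{Fredholm} if $M\cap F_+^r$ and
$F^r/(M+F_+^r)$ are finite-dimensional. A \emph{Schur pair} of rank $r$
consists of a closed $k$-subalgebra $A\subset K$ and a closed
$A$-submodule $W\subset K^r$ such that all $\gr_iA$ and $\gr_iW$ are
Fredholm.
\end{defin}

\begin{rem}
This is \cite[definition~16]{KOZ}, in which the Fredholm condition is
worded as ``discrete with linearly compact quotient''. Closedness is
understood there in the inductive limit of the product topologies on
the spaces $t^iF[[t]]^r$, and is noted to be equivalent to ours. Here
is the reason. That topology is coarser than the $t$-adic one, so one
implication is clear. For the other, let $V=\clo(V)$ have Fredholm
graded pieces and let $y\notin V$. After subtracting an element of $V$,
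the series $y$ has a leading term $y_mt^m$ with $y_m\notin\gr_mV$. Choose
open subspaces $\Omega_j\subset F^r$ with $\Omega_j\cap\gr_jV=0$ for
$j<m$ and $y_m\notin\gr_mV+\Omega_m$. The series whose coefficient of
$t^j$ lies in $\Omega_j$ for all $j\le m$ form an open subspace
$\Omega$. An element of $V\cap(y+\Omega)$ would lie in $V_m$, and its
coefficient of $t^m$ would lie in $\gr_mV\cap(y_m+\Omega_m)$, which is
empty.
\end{rem}

\subsection{Geometric data}

The following are the definitions of \cite{KOZ} in the situation of
the theorem. Let $C$ be an integral projective curve over $k$ with
generic point $\eta$.

\begin{defin}\label{ribbon}
Let $\ca$ be a filtered sheaf of commutative $k$-algebras on $C$ with
$\ca_i\ca_j\subset\ca_{i+j}$, $1\in\ca_0$ and $\gr_0\ca=\co_C$. A filtered
sheaf of $\ca$-modules $\cn$ is \emph{torsion free of rank $r$} if
\begin{enumerate}
\item $\ca_j\cn_i\subset\cn_{i+j}$ for all $i,j$;
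\item each $\gr_i\cn$ is a coherent torsion free $\co_C$-module of rank $r$;
\item\label{complete} $\cn=\varinjlim_i\cn_i$ and $\cn_i=\varprojlim_j\cn_i/\cn_j$.
\end{enumerate}
The pair $(C,\ca)$ is a \emph{ribbon} if $\ca$ itself is torsion free
of rank $1$.
\end{defin}

\begin{defin}
A smooth point $P$ of $C$ is a \emph{smooth point of $\cn$} if
multiplication induces isomorphisms
$$
\widehat{(\gr_i\cn)}_P\otimes_{\widehat\co_{C,P}}\widehat{(\gr_j\ca)}_P
\lto\widehat{(\gr_{i+j}\cn)}_P
$$
for all $i,j$, and the same holds with $\ca$ in place of $\cn$. We put
$$
\widetilde\cn_{0,P}=\varprojlim_j\widehat{(\cn_0/\cn_j)}_P ,
$$
where the hat is completion at the maximal ideal of the local ring
$(\ca_0/\ca_j)_P$. The ring $\widetilde\ca_{0,P}$ is defined in the same way.
\end{defin}

\begin{defin}\label{data}
\emph{Geometric data} $(C,\ca,\cn,P,u,t,e_P)$ of rank $r$ consist of
\begin{itemize}
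\item a ribbon $(C,\ca)$ and a torsion free sheaf $\cn$ of rank $r$ on it;
\item a smooth $k$-point $P$ of $\cn$;
\item \emph{formal local parameters}, that is, elements $u,t$ such that
$\widetilde\ca_{0,P}=k[[u,t]]$ and $t$ generates the kernel of
$\widetilde\ca_{0,P}\to\widehat\co_{C,P}$;
\item an isomorphism of $k[[u,t]]$-modules
$e_P:\widetilde\cn_{0,P}\to k[[u,t]]^r$.
\end{itemize}
An isomorphism of data is an isomorphism of ringed spaces over $k$
together with a compatible isomorphism of the sheaves of modules, which
identify the filtrations, the points, the parameters and the maps $e_P$.
\end{defin}

\section{The one-dimensional case}
\label{curves}

The content of this section is classical (see \cite{Mu}).

Let $P$ be a smooth $k$-point of $C$ with an identification
$\widehat\co_{C,P}=F_+$. Let $\cg$ be a coherent torsion free sheaf with
an identification $\widehat\cg_P=F_+^r$. Then $\cg_\eta\subset F^r$, and
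for non-empty open $U\subset C$
\begin{equation}\label{stalks}
\cg(U)=\bigcap_{x\in U}\cg_x ,\qquad \cg_P=\cg_\eta\cap F_+^r .
\end{equation}
Put $R=\co_C(C\setminus P)\subset F$ and $M=\cg(C\setminus P)\subset F^r$.
The space $M$ is Fredholm. Indeed, the inclusion of $\cg$ into the
direct image of $\cg|_{C\setminus P}$ has as cokernel the skyscraper
sheaf $\cg_\eta/\cg_P=F^r/F_+^r$, which gives an exact sequence
$$
0\lto H^0(C,\cg)\lto M\lto F^r/F_+^r\lto H^1(C,\cg).
$$
In particular, $R$ is Fredholm.

\begin{prop}\label{onedim}
Every Fredholm subalgebra $R\subset F$ comes from a unique triple
$(C,P,u)$, and every Fredholm $R$-submodule $M\subset F^r$ comes from a
unique subsheaf $\cg$ of the constant sheaf $F^r$ as above. If
$f\in R$ has a pole, that is $f\notin F_+$, then
\begin{equation}\label{dense}
M[f^{-1}]+f^{-l}F_+^r=F^r\qquad\mbox{for all } l\ge0 .
\end{equation}
\end{prop}

\Proof. We have $C\setminus P=\Spec R$, and the proper closed subsets of
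$C$ are the finite sets of closed points. The stalks of $\co_C$ and
$\cg$ on $\Spec R$ are the localizations of $R$ and $M$. So uniqueness
follows from (\ref{stalks}).

Now let $R$ and $M$ be given, and let $f\in R$ have a pole. Such
elements exist because $R$ is Fredholm. Since $M+F_+^r$ has finite
codimension, $M+f^cF_+^r=F^r$ for some $c\ge 0$. Division by $f^{c+l}$
gives (\ref{dense}).

The spaces $E_l=M\cap f^lF_+^r$ are finite-dimensional. For $l>c$ we have
$F^r=fM+f^lF_+^r$. If $m\in E_{l+1}$ is written accordingly as $fm'+y$,
then $y\in E_l$ and $m'\in E_l$. Hence $E_{l+1}=fE_l+E_l$. It follows that
$$
M=\bigcup_lE_l\qquad\mbox{and}\qquad
M':=M[f^{-1}]\cap F_+^r=\bigcup_lf^{-l}E_l
$$
are generated by $E_{c+1}$ over $k[f]$ and by $f^{-c-1}E_{c+1}$ over
$k[f^{-1}]$, respectively. Also $M'[f]=M[f^{-1}]$. The same holds for $R$
and $R'=R[f^{-1}]\cap F_+$. Therefore $\Spec R$ and $\Spec R'$ glue to an
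integral curve $C$ finite over $\dpp^1$, and $M$ and $M'$ glue to a
coherent torsion free sheaf $\cg$ on $C$.

The complement of $\Spec R$ is the zero set of $f^{-1}$ in $\Spec R'$. By
(\ref{dense}), the injections
$M'/f^{-l}M'\to F_+^r/f^{-l}F_+^r$ are bijective. For $M=R$ this says that
the complement is one $k$-point $P$ with $\widehat\co_{C,P}=F_+$, so $P$ is
smooth. For general $M$ it says that $\widehat\cg_P=F_+^r$.
\stopproof

\section{Expansion of sections on a ribbon}
\label{expansions}

Let $\cn$ be a torsion free sheaf of rank $r$ on a ribbon $(C,\ca)$, and
put $\cg_i=\gr_i\cn$. Everything below applies in particular to $\cn=\ca$.

Let $U\subset C$ be open and non-empty. Since $U$ is Noetherian,
condition~\ref{complete} of definition~\ref{ribbon} gives
$\cn(U)=\bigcup_i\cn_i(U)$ and $\cn_i(U)=\varprojlim_j(\cn_i/\cn_j)(U)$. As
$\cn_i(U)/\cn_j(U)$ embeds in $(\cn_i/\cn_j)(U)$, the space $\cn_i(U)$ is
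separated and complete.

\begin{lemma}\label{sections}
\begin{enumerate}
\item\label{s1} The map $\cn(U)\to\cn_\eta$ is injective and
$\cn_i(U)=\cn(U)\cap\cn_{i,\eta}$.
\item\label{s2} If $U$ is affine, then $\gr_i(\cn(U))=\cg_i(U)$.
\item\label{s3} An element of $\ca_{0,x}$ is a unit if its class in
$\co_{C,x}$ is a unit.
\end{enumerate}
\end{lemma}

\Proof. We have $\gr_i(\cn(U))\subset\cg_i(U)\subset\cg_{i,\eta}$, because
$\cg_i$ is torsion free. So a non-zero section has the same order as its
germ at $\eta$, which is statement~\ref{s1}. For affine $U$ we have
$H^1(U,\cg_j)=0$, so a section of $\cn_i/\cn_j$ over $U$ lifts to
$\cn_i/\cn_{j+1}$. Lifting step by step gives statement~\ref{s2}. In
statement~\ref{s3}, multiply by a lift of the inverse class. The product
lies in $1+\ca_1(U)$ for some $U\ni x$, and is inverted by a geometric
series.
\stopproof

Thus all the spaces $\cn(U)$ and $\cn_x$ are subspaces of $\cn_\eta$ with
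the induced filtration, this filtration is separated, and
$\gr_i(\cn_x)=\cg_{i,x}$.

Let $P$ be a smooth $k$-point of $\cn$. The stalks at $P$ of the graded
pieces are free over the discrete valuation ring $\co_{C,P}$. Choose
$$
\xi\in\ca_{0,P},\qquad\tau\in\ca_{1,P},\qquad n_1,\ldots,n_r\in\cn_{0,P}
$$
lifting a uniformizer of $\co_{C,P}$, a generator of $(\gr_1\ca)_P$ and a
basis of $\cg_{0,P}$.

\begin{lemma}\label{local}
The element $\tau$ is a unit of $\ca_P$, and $\cn_{i,P}=\tau^i\cn_{0,P}$ for
all $i\in\dz$. The ring $\widetilde\ca_{0,P}$ is the power series ring
$k[[\xi,\tau]]$, and $\widetilde\cn_{0,P}$ is a free module over it with
basis $n_1,\ldots,n_r$.
\end{lemma}

\Proof. Let $\tau'$ lift a generator of $(\gr_{-1}\ca)_P$. By smoothness the
class of $\tau\tau'$ in $\co_{C,P}$ is a unit. Lemma~\ref{sections} then
gives $\tau^{-1}\in\ca_{-1,P}$, and the first assertion follows.

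Consequently $\ca_{0,P}$ is local with maximal ideal $(\xi,\tau)$, and
$$
\widetilde\cn_{0,P}=\varprojlim_{m,j}\ \cn_{0,P}/(\xi^m,\tau^j)\cn_{0,P}.
$$
Multiplication by $\xi$ is injective on every $\cg_{i,P}$. So the term with
indices $m,j$ is filtered with quotients $\cg_{i,P}/\xi^m\cg_{i,P}$ for
$0\le i<j$. The classes of $\tau^in_1,\ldots,\tau^in_r$ form a basis of
$\cg_{i,P}$. Hence this term has the $k$-basis $\xi^a\tau^in_l$ with
$0\le a<m$, $0\le i<j$, $1\le l\le r$. Passing to the limit, for $\ca$ and
for $\cn$, we get the second assertion.
\stopproof

In particular, formal local parameters are just coordinates $u,t$ of
$k[[\xi,\tau]]$ with $(t)=(\tau)$. They identify $\widehat\co_{C,P}$ with $F_+$.

\begin{prop}\label{expand}
For any geometric data, the maps $\ca_{0,P}\to k[[u,t]]$ and
$\cn_{0,P}\to k[[u,t]]^r$ given by $u,t,e_P$ extend uniquely to
homomorphisms
$$
\iota:\ca_\eta\lto K,\qquad\iota:\cn_\eta\lto K^r
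$$
of filtered algebras and of filtered $\ca_\eta$-modules. These are
injective, and the filtrations on their sources are the induced ones.
Moreover, $\iota(\cn_P)\subset K_+^r$, and $\gr_i\iota$ identifies
$\widehat\cg_{i,P}$ with $F_+^r$.
\end{prop}

\Proof. The image of $\tau$ is $t$ times a unit of $k[[u,t]]$. So $\iota$
extends uniquely to $\cn_P=\cn_{0,P}[\tau^{-1}]$, and takes $\cn_{i,P}$ into
$t^ik[[u,t]]^r\subset K_+^r$. The element $\xi$ is a unit of
$\ca_{0,\eta}$, and its image is a unit of $F[[t]]$. So $\iota$ extends
uniquely to $\cn_P[\xi^{-1}]\subset\cn_\eta$, and still respects the
filtrations. This subspace has the graded pieces
$\cg_{i,P}[\xi^{-1}]=\cg_{i,\eta}$, hence is dense in $\cn_\eta$. Therefore
$\iota$ extends uniquely to $\cn_\eta$ by continuity. The same applies to
$\ca$, and each extension is compatible with products.

The elements $\iota(n_l)$ form a basis of $k[[u,t]]^r$. So $\gr_i\iota$
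takes the basis of $\cg_{i,P}$ given by the $\tau^in_l$ to a basis of
$F_+^r$. This proves the last assertion and shows that $\gr_i\iota$ is
injective on $\cg_{i,\eta}$. Hence $\iota$ preserves the order of every
non-zero element.
\stopproof

We now identify sections and germs with their images under $\iota$.

\begin{corol}\label{pair}
Each $\cn(U)$ is closed in $K^r$. The spaces $A=\ca(C\setminus P)$ and
$W=\cn(C\setminus P)$ form a Schur pair with $\gr_0A=\co_C(C\setminus P)$ and
$\gr_iW=\cg_i(C\setminus P)$. This pair depends only on the isomorphism
class of the data.
\end{corol}

\Proof. Closedness follows from the completeness of the spaces $\cn_i(U)$.
Since $C\setminus P$ is affine, lemma~\ref{sections} gives the graded
pieces, and they are Fredholm by section~\ref{curves}. The last assertion
follows from the uniqueness of $\iota$.
\stopproof

\section{The Krichever--Parshin correspondence}
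\label{main}

Let $(A,W)$ be a Schur pair. Then $R=\gr_0A$ is a Fredholm subalgebra of $F$
and each $\gr_iW$ is a Fredholm $R$-module. Proposition~\ref{onedim} gives a
curve $C$ with $C\setminus P=\Spec R$ and sheaves $\cg_i$ with
$\cg_i(C\setminus P)=\gr_iW$. For every $x\in\Spec R$, including $x=\eta$,
the set
$$
S_x=\{a\in A_0 \,:\, \bar a(x)\ne0\}
$$
is multiplicative and consists of units of $F[[t]]$. We put
\begin{equation}\label{formula}
W^x=\clo(S_x^{-1}W)\quad(x\ne P),\qquad W^P=W^\eta\cap K_+^r,\qquad
W^\sharp(U)=\bigcap_{x\in U}W^x
\end{equation}
for non-empty open $U\subset C$, and $W^\sharp(\varnothing)=0$. All these
spaces are closed. The restriction maps between non-empty open sets are
inclusions, and any two such sets meet, so $W^\sharp$ is a sheaf. We filter
it by the order in $t$. Taking $W=A$ defines $A^\sharp$.

\begin{theo}[{\cite[theorem~1]{KOZ}}]\label{th}
The map
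$$
(C,\ca,\cn,P,u,t,e_P)\longmapsto
\bigl(\ca(C\setminus P),\,\cn(C\setminus P)\bigr)
$$
is a bijection from isomorphism classes of geometric data of rank $r$
onto Schur pairs of rank $r$. The data corresponding to $(A,W)$ have
$\ca=A^\sharp$ and $\cn=W^\sharp$.
\end{theo}

\begin{corol}
Isomorphism classes of ribbons with a smooth $k$-point and formal local
parameters correspond bijectively to closed subalgebras $A\subset K$ all
of whose graded pieces are Fredholm.
\end{corol}

\Proof. For the corollary, apply the theorem to the pairs $(A,A)$ and to the
data with $\cn=\ca$ and $e_P={\rm id}$.

We turn to the theorem. The map is well defined by corollary~\ref{pair}.
Fix a Schur pair $(A,W)$. What we prove for $W$ holds also for $A$.

\medskip

\emph{Step 1: leading coefficients.} By statements~\ref{l1} and~\ref{l2} of
lemma~\ref{lead},
\begin{equation}\label{grx}
\gr_iW^x=\gr_i(S_x^{-1}W)=\cg_{i,x}\qquad(x\ne P).
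\end{equation}
Hence $\gr_iW^P\subset\cg_{i,\eta}\cap F_+^r=\cg_{i,P}$. By (\ref{stalks}), for
every $U$ we get
\begin{equation}\label{gru}
\gr_i(W^\sharp(U))\subset\cg_i(U).
\end{equation}
We claim that equality holds on a base of the topology.

For $f\in A_0$ with $\bar f\ne0$, let $U_f=\Spec R[\bar f^{-1}]$. The sets
$U_f$, together with the sets $U_f\cup\{P\}$ for which $\bar f$ has a pole,
form a base, because every non-zero ideal of $R$ contains an element with
a pole.

The space $W^\sharp(U_f)$ contains $W[f^{-1}]$, whose graded pieces are
$(\gr_iW)[\bar f^{-1}]=\cg_i(U_f)$. This gives equality for $U_f$. Next,
$W^\sharp(U_f\cup\{P\})=W^\sharp(U_f)\cap K_+^r$. If $\bar f$ has a pole, then
$\cg_j(U_f)+F_+^r=F^r$ for all $j$ by (\ref{dense}). So statement~\ref{l3} of
lemma~\ref{lead} and (\ref{stalks}) give
$$
\gr_i\bigl(W^\sharp(U_f\cup\{P\})\bigr)=\cg_i(U_f)\cap F_+^r=\cg_i(U_f\cup\{P\}).
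$$

\medskip

\emph{Step 2: existence.} Multiplication in $K$ is $t$-adically continuous,
so $A^\sharp$ is a filtered sheaf of algebras and $W^\sharp$ is a filtered
module over it. By step~1 we have $\gr_iW^\sharp=\cg_i$, and in particular
$\gr_0A^\sharp=\co_C$. For $U$ in the base, the map
$$
W^\sharp_i(U)/W^\sharp_j(U)\lto(W^\sharp_i/W^\sharp_j)(U)
$$
is bijective for $j=i+1$ by step~1, and then for all $j>i$ by induction and
the five lemma. Since $W^\sharp(U)$ is closed, it follows that
$W^\sharp_i=\varprojlim_jW^\sharp_i/W^\sharp_j$. Clearly
$W^\sharp=\varinjlim_iW^\sharp_i$. Thus $(C,A^\sharp)$ is a ribbon and
$W^\sharp$ is torsion free of rank $r$.

The completed graded pieces of $A^\sharp$ and $W^\sharp$ at $P$ are $F_+$ and
$F_+^r$, with the usual multiplication. So $P$ is a smooth point of
$W^\sharp$. By (\ref{formula}),
\begin{equation}\label{incl}
A^\sharp_{0,P}\subset k[[u,t]],\qquad W^\sharp_{0,P}\subset k[[u,t]]^r .
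\end{equation}
Choose $\xi,\tau,n_l$ as in lemma~\ref{local}. The constant terms of $\xi$,
of $\tau/t$ and of the $n_l$ are a uniformizer of $F_+$, a unit of $F_+$ and a
basis of $F_+^r$. Hence $\xi,\tau$ are coordinates of $k[[u,t]]$ with
$(\tau)=(t)$, and the $n_l$ are a basis of $k[[u,t]]^r$. By
lemma~\ref{local}, the inclusions (\ref{incl}) extend by continuity to
isomorphisms of $\widetilde{A^\sharp}_{0,P}$ with $k[[u,t]]$ and of
$\widetilde{W^\sharp}_{0,P}$ with $k[[u,t]]^r$. These provide the formal local
parameters and $e_P$.

For the resulting data the maps $\iota$ are the inclusions into $K$ and
$K^r$, by their uniqueness. The closed subspace $W$ of
$W^\sharp(C\setminus P)$ has the same graded pieces, by step~1 with $f=1$. So
$W^\sharp(C\setminus P)=W$ by lemma~\ref{lead}, and likewise
$A^\sharp(C\setminus P)=A$. Thus the map is surjective.

\medskip

\emph{Step 3: uniqueness.} Take any data with Schur pair $(A,W)$, and regard
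its sheaves $\ca$, $\cn$ as subsheaves of $K$, $K^r$. By
corollary~\ref{pair} and proposition~\ref{onedim}, its pointed curve is the
curve $C$ above, and $\gr_i\cn=\cg_i$.

Let $x\ne P$. By lemma~\ref{sections}, $S_x$ consists of units of
$\ca_{0,x}$, so $S_x^{-1}W\subset\cn_x$. By (\ref{grx}), both spaces have the
graded pieces $\cg_{i,x}$. Hence $\cn_x\subset W^x$ by lemma~\ref{lead}. Also
$\cn_P\subset\cn_\eta\cap K_+^r\subset W^P$. Therefore
$\cn(U)\subset W^\sharp(U)$ for all $U$. For affine $U$ these two closed spaces
have the same graded pieces, by lemma~\ref{sections} and (\ref{gru}), so they
are equal. Thus $\cn=W^\sharp$ and $\ca=A^\sharp$ as filtered sheaves.

Finally, the identification $\widetilde\ca_{0,P}=k[[u,t]]$ and the map $e_P$
are continuous extensions of the inclusions (\ref{incl}), so they are those
of step~2. Hence the given data are isomorphic to the data of step~2, and
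the map is injective.
\stopproof

\begin{rem}
The bijection of theorem~\ref{th} is the one constructed in \cite{KOZ}.
There the sections of each $\cn_i/\cn_j$ over $C\setminus P$ are restricted to
$\eta$ and expanded at $P$, and limits over $i$ and $j$ are taken. These
limits form $\cn(C\setminus P)$, and the expansion is $\iota$ by the uniqueness
in proposition~\ref{expand}.
\end{rem}

\end{document}
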